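\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\def\G{{\Gamma}}
\def\D{{\Delta}}
\def\e{{\varepsilon}}
\def\one{{\mathbf 1}}
\def\spi{{\mathrm{s}\pi}}

\newcommand\rk{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Powers and the Stable Primitivity Rank]{Powers of a Word and the Stable Primitivity Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}


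\begin{abstract}
For an element $w$ of a free group, let $\pi_n(w)$ be the least rank of a subgroup that meets $\langle w\rangle$ in $\langle w^n\rangle$ and in which $w^n$ is not primitive. We prove that Wilton's stable primitivity rank $\spi(w)$ is the infimum of the numbers $(\pi_n(w)-1)/n$. This answers a question of Puder and Shomroni. When $w$ is neither primitive nor a proper power, we prove that $\pi_n(w)$ is finite for all large odd $n$, and that $\pi_n(w) = n\,\spi(w) + O(1)$ whenever it is finite. The proof joins the $w$-cycles of a graph into a single cycle at bounded cost. A mod $2$ invariant certifies that the joined cycle is not primitive.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we prove that the stable primitivity rank of an element $w$ of a free group can be computed from the powers of $w$, taken one at a time, as its stable commutator length can. More precisely, we determine up to a bounded error the least rank of a subgroup in which $w^n$ is not primitive and which contains no smaller positive power of $w$. This rank grows linearly in $n$, and the slope is the stable primitivity rank.

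Let $F$ be a free group of finite rank. An element of a free group is {\em primitive} if it belongs to a basis. Puder \cite{puder} defined the {\em primitivity rank} $\pi(w)$ of $w\in F$ to be the least rank of a subgroup that contains $w$ as a non-primitive element. It controls the expected number of fixed points of $w$ evaluated on random permutations \cite{pp}. Every proper power has primitivity rank $1$, so the numbers $\pi(w^n)$ carry no further information. To get a useful sequence, one has to forbid the subgroup from containing smaller powers. For $w\neq 1$ and $n\ge 1$, set
$$
\pi_n(w) = \min\big\{\rk H : H\le F,\ H\cap\langle w\rangle = \langle w^n\rangle,\ w^n \text{ is not primitive in } H\big\},
$$
where $\min\emptyset = \infty$. Thus $\pi_1(w) = \pi(w)$.

The {\em stable primitivity rank} $\spi(w)$ was introduced by Wilton \cite[Def.~10.6]{wilton:curvature}. Its definition, recalled in Section~\ref{sec:spi}, allows the subgroup $H$ to contain conjugates of several powers of $w$. It is the infimum of $(\rk H-1)/d$, where $d$ is the sum of the exponents, over those $H$ that do not split freely relative to all of these elements together. Puder and Shomroni \cite{ps} relate it to word measures on finite groups. In \cite[\S1.2]{ps} they also write down the simpler expression
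\begin{equation}
\label{eqn:short}
\inf_{n\ge 1}\frac{\pi_n(w)-1}{n},
\end{equation}
and they leave the comparison open:
\begin{quote}
{\em We do not know whether Wilton's definition coincides with} [(\ref{eqn:short})].
\end{quote}

\begin{bigtheorem}
\label{thm:inf}
For every $w\neq 1$ in $F$, the infimum (\ref{eqn:short}) equals $\spi(w)$.
\end{bigtheorem}

It is easy to see that (\ref{eqn:short}) lies between $\spi(w)$ and $\pi(w)-1$. So the theorem was known whenever $\spi(w) = \pi(w)-1$. This equality was conjectured by Wilton. It holds when $\pi(w)\le 2$, by the work of Helfer and Wise \cite{helfer-wise} and of Louder and Wilton \cite{louder-wilton}. Recently, Ta Shma \cite{tashma} proved that it holds for generic words, but that it fails for
$$
w_o = (abab^{-1})^2cac^{-1}.
$$
Theorem~\ref{thm:inf} therefore cannot be proved by taking $n=1$.

The theorem is immediate for primitive elements and for proper powers. For all other elements, we prove that the infimum is a limit, with a bounded error in the rank.

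\begin{bigtheorem}
\label{thm:asymptotic}
Suppose that $w\neq 1$ is neither primitive nor a proper power. There is a constant $C$ such that
$$
n\,\spi(w) \le \pi_n(w) - 1 \le n\,\spi(w) + C
$$
whenever $\pi_n(w)$ is finite. It is finite for all sufficiently large odd $n$. Either it is finite for all sufficiently large even $n$, or it is finite for no even $n$.
\end{bigtheorem}

The last possibility occurs for the commutator $aba^{-1}b^{-1}$. (See Example~\ref{ex:commutator}.)

Wilton \cite{wilton:rationality} proved that $\spi(w)$ is rational and computable. Combining the theorems with this and with Ta Shma's example, we obtain:

\begin{bigcorollary}
If $w\neq 1$ is not primitive, then (\ref{eqn:short}) is a rational number that can be computed from $w$. For the word $w_o$, one has $\pi_n(w_o)-1 < n(\pi(w_o)-1)$ for all sufficiently large odd $n$.
\end{bigcorollary}

Our argument gives no information about the value of the bounded error.

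\begin{question}
Is the sequence $\pi_n(w) - n\,\spi(w)$ eventually periodic?
\end{question}

\subsection{Joining cycles}

A subgroup that computes $\spi(w)$ is represented by a finite labelled graph in which several closed paths spell powers of $w$. We have to join these cycles into one. The corresponding step for stable commutator length is elementary: one joins the boundary components of a surface by attaching bands, which costs little after passing to a large covering \cite[Ch.~2]{calegari}. That argument is not available here, as the graph has to remain immersed and the cycle is not allowed to repeat itself. Pulling back along a covering never joins two different cycles, and identifying two vertices can cause the whole graph to fold up. Moreover, each of the cycles may be primitive on its own, so one also has to explain why the joined cycle is not.

We keep track of non-primitivity with a module $M$ over $\F_2[F]$. It is generated by the axes of the conjugates of $w$ in the Cayley tree, subject to the relations that the axes through any one edge sum to zero. A {\em marked graph} is a labelled graph with a subspace of $M$ attached to each vertex. The marking singles out some of the cycles, which we call {\em live}. If only one cycle is live, then it is not primitive. Two edges that carry the same subspace can be cut and reconnected without disturbing the marking.

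There are then two main steps. The first is to divert each live cycle through an edge that carries the zero subspace. This is possible because the only non-zero element of $M$ that is fixed by a power of $w$ is the axis of $w$. The second is to merge all cycles that pass through such edges. For this we use abelian coverings of the rose whose cycles meet in all possible combinations.

\subsection{Overview}

The paper has two parts. Part~\ref{part:module} is about the module $M$. It is defined in Section~\ref{sec:module}, and its fixed vectors are computed in Section~\ref{sec:fixed}. Part~\ref{part:graphs} is combinatorial. Marked graphs are introduced in Section~\ref{sec:marked}. The two steps described above are carried out in Sections~\ref{sec:erase} and \ref{sec:merge}, and the theorems are proved in Section~\ref{sec:proofs}.

Besides standard facts about free groups, we use Whitehead's lemma and the prime number theorem for arithmetic progressions. The bounded error in Theorem~\ref{thm:asymptotic} also uses Wilton's theorem that the infimum defining $\spi(w)$ is attained. Theorem~\ref{thm:inf} does not depend on that result.

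\section{Preliminaries}
\label{sec:prelims}

Fix a basis $X$ of $F$ and set $r = |X|$. Unless stated otherwise, $w\neq 1$ is cyclically reduced and is not a proper power. Its length is denoted by $|w|$.

\subsection{Graphs}

By a {\em graph} we mean a finite graph, not necessarily connected, that is immersed in the rose on $X$, as in \cite{stallings:graphs}. So its edges are oriented and labelled by $X$, and each $y\in X^{\pm 1}$ acts on its vertices by a partial bijection $v\mapsto v\cdot y$. A {\em half-edge} is a pair $(v,y)$. It is {\em present} if $v\cdot y$ is defined and {\em missing} otherwise. The fundamental group at $v$ is identified with the group of reduced words $g$ such that $v\cdot g = v$.

\subsection{Axes and $w$-cycles}

Let $T$ be the Cayley tree of $F$. Its edges are the $[g,gx]$, and $F$ acts on it on the left. Let $\ell_o$ be the axis of $w$, oriented by $w$. Its translates will be called {\em axes}, and the set of them will be denoted by $\cL$. The stabilizer of $\ell_o$ is $\langle w\rangle$. Each axis $\ell$ has two ends $\ell^\pm\in\partial T$, and distinct axes have no end in common.

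Let $\cL_1$ be the set of the $|w|$ axes through the vertex $1$. For $y\in X^{\pm 1}$, let $\cL_y\subseteq\cL_1$ be the set of axes that contain the edge $[1,y]$. Then $y^{-1}\cL_y = \cL_{y^{-1}}$.

Suppose that $\G$ is a graph. A {\em corner} of $\G$ is a pair $(v,\ell)$, where $v$ is a vertex and $\ell\in\cL_1$. If $\ell$ leaves $1$ along the edge $[1,y]$, and if $v\cdot y$ is defined, then the {\em successor} of $(v,\ell)$ is $(v\cdot y,y^{-1}\ell)$. The successor map is injective. Its periodic orbits are the {\em $w$-cycles} of $\G$. They trace closed paths in $\G$ that do not backtrack.

Each $w$-cycle contains a corner of the form $(v,\ell_o)$. It has $n|w|$ corners, where $n$ is the least positive integer such that $v\cdot w^n = v$. We call $n$ its {\em degree}.

\subsection{The stable primitivity rank}
\label{sec:spi}

Suppose that $H\le F$ is finitely generated and not cyclic. Suppose that $\cS\subseteq\cL$ is a non-empty $H$-invariant set of axes, each of which has non-trivial stabilizer in $H$. These axes lie in the minimal $H$-invariant subtree $T_H$ of $T$. Their $H$-orbits correspond to distinct $w$-cycles of the core graph $H\backslash T_H$. Denote the sum of the degrees of these cycles by $\deg\cS$.

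We call $(H,\cS)$ an {\em irreducible pair} if $H$ has no non-trivial free splitting in which the stabilizers of all members of $\cS$ are elliptic. In this language, the definition in \cite[Def.~4.1]{ps} and \cite[Def.~10.6]{wilton:curvature} reads
\begin{equation}
\label{eqn:spi}
\spi(w) = \inf\Big\{\frac{\rk H-1}{\deg\cS} : (H,\cS) \text{ is an irreducible pair}\Big\}.
\end{equation}
When $w$ is primitive there are no irreducible pairs, and $\spi(w)=\infty$. For a proper power, $\spi(w) = 0$.

\begin{theorem}[Wilton {\cite[Thm.~A]{wilton:rationality}}]
\label{thm:wilton}
If $w$ is not primitive, then the infimum (\ref{eqn:spi}) is attained.
\end{theorem}

The lower bound in Theorems~\ref{thm:inf} and \ref{thm:asymptotic} is formal.

\begin{lemma}
\label{lem:lower}
If $\pi_n(w)$ is finite, there is an irreducible pair $(H,H\ell_o)$ of degree $n$ with $\rk H = \pi_n(w)$. In particular, $\pi_n(w)-1\ge n\,\spi(w)$.
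\end{lemma}

\begin{proof}
Take $H$ to be a subgroup that realizes $\pi_n(w)$. By minimality, $w^n$ lies in no proper free factor of $H$. If $H$ were cyclic, it would lie in the centralizer $\langle w\rangle$ of $w^n$. It would then equal $\langle w^n\rangle$, in which $w^n$ is primitive.
\end{proof}

\subsection{A reduction}
\label{sec:reduction}

Let $F_o$ be the smallest free factor of $F$ that contains $w$, and write $F = F_o\ast F'$. If $(H,\cS)$ is an irreducible pair, then $H$ fixes a vertex of the Bass--Serre tree of this splitting. So, after conjugating, $H\le F_o$. Since $F_o$ is malnormal, we then have $\cS\subseteq F_o\ell_o$. It follows from this and Lemma~\ref{lem:lower} that $\spi(w)$ and the $\pi_n(w)$ are the same in $F_o$ as in $F$. If $w$ is not primitive, then $F_o$ is not cyclic.

For this reason we assume from now until Section~\ref{sec:end} that {\em $r\ge 2$ and that $w$ lies in no proper free factor of $F$}. Equivalently, $(F,\cL)$ is an irreducible pair.

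\part{The module of axes}
\label{part:module}

In this part we construct the module that will certify non-primitivity, and we show that its elements cannot follow an axis for long.

\section{Locally constant functions on the boundary}
\label{sec:module}

All functions in this part take values in $\F_2$. We say that a function {\em separates} an axis if it takes different values at its two ends. Finitely generated subgroups $H$ of $F$ are quasi-convex, so we may regard $\partial H$ as a closed subset of $\partial T$.

The first assertion of the next lemma is the connectedness of the decomposition space of a line pattern \cite{otal,cashen-macura}. We include the short proof.

\begin{lemma}
\label{lem:whitehead}
Suppose that $(H,\cS)$ is an irreducible pair and that $f$ is a locally constant function on $\partial H$.
\begin{enumerate}
\item If $f$ separates no member of $\cS$, then it is constant.
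\item It is impossible for $f$ to separate exactly one member of $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Whitehead's lemma \cite{whitehead,stallings:whitehead}, $H$ has a basis for which the Whitehead graph of $\cS$ is connected and has no cut vertex. Recall that the vertices of this graph are the directions at a vertex of the corresponding Cayley tree of $H$, and that its edges are the members of $\cS$ that pass through that vertex.

Choose a minimal non-empty finite subtree $K$ of this tree such that $f$ is constant on the ends of each branch that leaves $K$. Suppose that $f$ separates no member of $\cS$, and let $v$ be a leaf of $K$, or its only vertex. The directions at $v$ that leave $K$ span a connected subgraph of the Whitehead graph. So $f$ has the same value on all of the corresponding branches. By minimality $K=\{v\}$, and $f$ is constant. This proves (1).

Now suppose that $f$ separates $\ell$ and no other member of $\cS$. Let $h\neq 1$ be an element of $H$ that stabilizes $\ell$. By (1), $f+hf$ is constant. It vanishes at $\ell^+$, so $f$ is $h$-invariant. The $\langle h\rangle$-orbit of any point of $\partial H - \{\ell^\pm\}$ accumulates at both $\ell^+$ and $\ell^-$. Hence $f(\ell^+) = f(\ell^-)$, which is a contradiction.
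\end{proof}

Denote the space of locally constant functions on $\partial T$ by $C(\partial T)$. It is spanned by the characteristic functions of the two halves into which an edge of $T$ divides $\partial T$. Such a function separates precisely the axes that contain that edge. So there is an $F$-equivariant linear map
$$
\delta : C(\partial T) \to \F_2[\cL],\qquad \delta f = \sum_{\ell\in\cL}\big(f(\ell^+)+f(\ell^-)\big)\,\ell.
$$

\begin{definition}
The {\em module of axes} $M$ is the cokernel of $\delta$. We use the same symbol for an axis and for its class in $M$. Let $V\subseteq M$ be the span of $\cL_1$, and let $V_y\subseteq V$ be the span of $\cL_y$.
\end{definition}

The space $V$ is finite, and $y^{-1}$ restricts to an isomorphism $V_y\to V_{y^{-1}}$. The module $M$ is a quotient of $\F_2[F]$ by the Fox derivatives of $w$, up to the choice of sides. Such quotients underlie the primitivity tests in \cite{umirbaev} and \cite{sep}.

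\begin{corollary}
\label{cor:nonzero}
Every axis is non-zero in $M$. Each $\cL_y$ has at least two elements.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:whitehead} to $(F,\cL)$.
\end{proof}

\section{Fixed vectors}
\label{sec:fixed}

The next lemma says that the decomposition space of a single word has no cut point at an axis. It is a form of the fact that $F$ does not split over a subgroup of $\langle w\rangle$ relative to $w$; compare \cite{cashen} and \cite{swarup}. We give a direct argument. It uses that all axes lie in one $F$-orbit.

\begin{lemma}
\label{lem:no_cut}
Suppose that $j\ge 1$ and that $g$ is a locally constant, $w^j$-invariant function on $\partial T-\{\ell_o^\pm\}$. If $g$ separates no axis $\ell\neq\ell_o$, then $g$ is constant.
\end{lemma}

\begin{proof}
Suppose not. For each axis $\ell$, choose an element of $F$ that takes $\ell_o$ to $\ell$, and use it to transport the two level sets of $g$. This gives a partition of $\partial T - \{\ell^\pm\}$ into two non-empty open sets, which we call the {\em sides} of $\ell$. Both are invariant under a non-trivial element $h_\ell$ of the stabilizer of $\ell$. Each other axis has both of its ends in one side of $\ell$, and we say that it lies in that side.

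Choose a non-constant $f\in C(\partial T)$. Let $A$ be the set of axes that it separates. This set is finite, and it is non-empty by Lemma~\ref{lem:whitehead}.

We first show that if $\ell\in A$, then each side $S$ of $\ell$ contains a member of $A$. The function $f+h_\ell f$ vanishes near $\ell^\pm$. So its product $u$ with the characteristic function of $S$ lies in $C(\partial T)$. If $S$ contains no member of $A$, then $u$ separates no axis. It is then constant by Lemma~\ref{lem:whitehead}, and hence zero. This means that $f$ is $h_\ell$-invariant on $S$. Since orbits in $S$ accumulate at both ends of $\ell$, we get $f(\ell^+)=f(\ell^-)$, which is false.

Now choose $\ell\in A$ and a side $S$ of $\ell$ so that $S$ contains as few members of $A$ as possible. Let $\ell'\in A$ lie in $S$, and let $S'$ be the side of $\ell'$ that does not contain $\ell$. Consider the intersection of $S'$ with the other side of $\ell$. Its characteristic function vanishes near the ends of $\ell$ and of $\ell'$, so it lies in $C(\partial T)$. It separates no axis, so it is zero. Consequently $S'\subseteq S$. Since $\ell'$ lies in $S$ but not in $S'$, this contradicts the choice of $S$.
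\end{proof}

\begin{proposition}
\label{prop:fixed}
If $m\in M$ is fixed by $w^j$ for some $j\ge 1$, then $m=0$ or $m=\ell_o$.
\end{proposition}

\begin{proof}
Set $h=w^j$ and $\Omega = \partial T-\{\ell_o^\pm\}$. The group $\langle h\rangle$ acts properly discontinuously on $\Omega$, and freely on $\cL-\{\ell_o\}$. Lift $m$ to $z\in\F_2[\cL]$ and write $z+hz=\delta f$. The coefficient of $\ell_o$ in $z+hz$ is zero. So, after adding a constant, we may assume that $f$ vanishes near $\ell_o^\pm$. The sum
$$
g = \sum_{i\in\Z}h^if
$$
is then locally finite on $\Omega$, and it defines a locally constant $h$-invariant function. If $\ell\neq\ell_o$, then $g(\ell^+)+g(\ell^-)$ is the sum of the coefficients of $z+hz$ over the $\langle h\rangle$-orbit of $\ell$, which is zero. By Lemma~\ref{lem:no_cut}, $g$ is constant.

We can arrange that $g=0$. Indeed, let $f_o\in C(\partial T)$ separate $\ell_o$. The sum $\sum_i h^i(f_o+hf_o)$ telescopes to $f_o(\ell_o^+)+f_o(\ell_o^-)=1$ at every point of $\Omega$. So replacing $z$ by $z+\delta f_o$ and $f$ by $f+f_o+hf_o$ adds $1$ to $g$.

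When $g=0$, we have
$$
f' := \sum_{i\ge 0}h^if = \sum_{i<0}h^if \quad\text{on }\Omega.
$$
The first expression vanishes near $\ell_o^-$ and the second vanishes near $\ell_o^+$. So $f'$ extends by zero to an element of $C(\partial T)$, and $f'+hf'=f$. It follows that $z+\delta f'$ is $h$-invariant. Since it has finite support, it is a multiple of $\ell_o$.
\end{proof}

We will use this in the following form. Set $R = (|V|+1)\,|w|$.

\begin{corollary}
\label{cor:persist}
Suppose that $m\in M$ is non-zero. If $m\in gV$ for all vertices $g$ of a segment of length $R$ of an axis $\ell$, then $m=\ell$.
\end{corollary}

\begin{proof}
After translating, we may assume that $\ell=\ell_o$ and that the segment contains the vertices $w^i$, $0\le i\le |V|$. The $|V|+1$ elements $w^{-i}m$ lie in $V$, so two of them coincide. Now apply Proposition~\ref{prop:fixed}.
\end{proof}

\part{Marked graphs}
\label{part:graphs}

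In this part we convert an irreducible pair into a graph with a single non-primitive $w$-cycle. Every operation that we perform preserves a marking, which is the local data defined next.

\section{Marked graphs and their live cycles}
\label{sec:marked}

\begin{definition}
\label{def:marked}
A {\em marked graph} is a graph $\G$, all of whose vertices have valence at least $2$, together with a subspace $N_v\subseteq V$ for each vertex $v$. For each half-edge $(v,y)$ we require that
\begin{enumerate}
\item $y^{-1}(N_v\cap V_y) = N_{v\cdot y}\cap V_{y^{-1}}$ if $(v,y)$ is present;
\item $V_y\subseteq N_v$ if $(v,y)$ is missing.
\end{enumerate}
A corner $(v,\ell)$ is {\em live} if $\ell\notin N_v$. The {\em type} of an edge with label $x\in X$ and source $v$ is the subspace $N_v\cap V_x$ of $V_x$.
\end{definition}

By (2), every live corner has a successor. By (1), that successor is live. So the live corners form a union of $w$-cycles, which we call the {\em live cycles}. Denote their number by $c(\G)$ and the sum of their degrees by $\deg\G$.

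Disjoint unions and finite coverings of marked graphs are marked in the obvious way. A covering of degree $k$ multiplies $\deg$ and the Euler characteristic $\chi$ by $k$. Every finite covering of the rose has the {\em zero marking}, in which $N_v=0$ for all $v$. By Corollary~\ref{cor:nonzero}, all of its corners are then live.

\subsection{Marked graphs and non-primitivity}

The next two results let us pass from subgroups to marked graphs and back.

\begin{proposition}
\label{prop:pair_to_graph}
If $(H,\cS)$ is an irreducible pair, then $H\backslash T_H$ has a marking whose live cycles are the $w$-cycles that correspond to $\cS$.
\end{proposition}

\begin{proof}
Let $N\subseteq M$ be the span of the axes that are not in $\cS$. It is $H$-invariant. For a vertex $g$ of $T_H$, set $N_{Hg} = V\cap g^{-1}N$. Condition (1) is clear. Condition (2) holds because no member of $\cS$ contains an edge outside $T_H$.

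The corner $(Hg,\ell)$ is live if and only if $g\ell\notin N$. So it remains to show that no member $\ell$ of $\cS$ lies in $N$. If it did, some $f\in C(\partial T)$ would separate $\ell$ and no other member of $\cS$. The restriction of $f$ to $\partial H$ would contradict Lemma~\ref{lem:whitehead}(2).
\end{proof}

\begin{proposition}
\label{prop:graph_to_rank}
If a marked graph $\G$ has exactly one live cycle, and this has degree $n$, then $\pi_n(w)-1\le-\chi(\G)$.
\end{proposition}

\begin{proof}
Choose a live corner $(v,\ell_o)$ and let $H$ be the fundamental group of $\G$ at $v$. Then $H\cap\langle w\rangle=\langle w^n\rangle$. No component of $\G$ has positive Euler characteristic, so $\rk H-1\le-\chi(\G)$. We have to show that $w^n$ is not primitive in $H$.

Let $T'\subseteq T$ be the subtree of those $g$ for which $v\cdot g$ is defined. We choose linear functionals $\varphi_g : V\to\F_2$, one for each $g\in F$, with the following properties:
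\begin{itemize}
\item $\varphi_1(\ell_o)=1$;
\item $\varphi_g$ vanishes on $N_{v\cdot g}$ if $g\in T'$, and $\varphi_g=0$ if $g\notin T'$;
\item $\varphi_{gy}(y^{-1}m)=\varphi_g(m)$ for all $y\in X^{\pm 1}$ and $m\in V_y$.
\end{itemize}
Start with any $\varphi_1$ that has the first two properties, and work outwards. Along an edge $[g,gy]$ of $T'$, the third property prescribes $\varphi_{gy}$ on $V_{y^{-1}}$. By condition (1), the prescribed functional vanishes on $N_{v\cdot gy}\cap V_{y^{-1}}$. It therefore extends to a functional on $V$ that vanishes on $N_{v\cdot gy}$. Along an edge that leaves $T'$, the third property holds by condition (2).

Define $\varphi:\F_2[\cL]\to\F_2$ by $\varphi(\ell)=\varphi_g(g^{-1}\ell)$, where $g$ is any vertex of $\ell$. The third property shows that this is independent of $g$. The axes through an edge sum to zero in $M$, so $\varphi$ vanishes on their sum. Hence $\varphi\circ\delta=0$. If $\varphi(g\ell_o)\neq 0$, then $(v\cdot g,\ell_o)$ is a live corner. As there is only one live cycle, $v\cdot g=v\cdot w^i$ for some $i$, and so $g\ell_o\in H\ell_o$. Thus $\varphi$ is supported on $H\ell_o$, and $\varphi(\ell_o)=1$.

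Suppose that $w^n$ belongs to a basis of $H$. In the corresponding Cayley tree, the edge $[1,w^n]$ lies on exactly one $H$-translate of the axis of $w^n$. So there is a locally constant function on $\partial H$ that separates $\ell_o$ and no other member of $H\ell_o$. Extend it to $f\in C(\partial T)$. Then $0=\varphi(\delta f)=\varphi(\ell_o)=1$, which is absurd.
\end{proof}

\subsection{Splicing}
\label{sec:splice}

Suppose that $e$ and $e'$ are distinct edges of a marked graph with the same label $x$ and the same type $U$. To {\em splice} them is to exchange their targets, leaving all of the $N_v$ unchanged. The result is a marked graph, and the two new edges have type $U$. Splicing changes neither $\chi$ nor the set of live corners. In particular, it does not change the degree.

It does change the live cycles. For each $\lambda\in\cL_x$, one step of the successor map crosses $e$, in one direction or the other, between the corners $(v,\lambda)$ and $(v\cdot x,x^{-1}\lambda)$. Here $v$ is the source of $e$. We call this step the {\em strand of $e$ in position $\lambda$}. It belongs to a live cycle if and only if $\lambda\notin U$. Denote the number of such positions by $\nu(U)$.

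For each of these positions, splicing exchanges the targets of the corresponding strands of $e$ and $e'$. So it composes the successor permutation of the live corners with $\nu(U)$ transpositions. A transposition joins two cycles if its entries lie in different cycles, and splits one cycle in two otherwise. This proves:

\begin{lemma}
\label{lem:splice}
Splicing $e$ and $e'$ changes the number of live cycles by an integer congruent to $\nu(U)$ mod $2$. Consider the multigraph whose vertices are the live cycles and which, for each position $\lambda\notin U$, has an edge joining the cycles that cross $e$ and $e'$ in that position. If this is a forest, then splicing merges the cycles in each of its components into one cycle. \qed
\end{lemma}

\section{Erasing the marking}
\label{sec:erase}

Fix a letter $x_o\in X$. An edge of a marked graph is {\em blank} if it has label $x_o$ and type $0$. A marked graph is {\em accessible} if each of its live cycles crosses a blank edge. In this section we show how to make a marked graph accessible.

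\begin{proposition}
\label{prop:erase}
For each $x\in X$ and each subspace $U\subseteq V_x$, there is an accessible marked graph $Z=Z(x,U)$ with an edge $e_o$ of label $x$ and type $U$, such that a live cycle crosses a blank edge strictly between any two consecutive crossings of $e_o$.
\end{proposition}

The graph $Z$ will be a covering of the rose. We build it by applying the completion argument of Hall \cite{hall} and Stallings \cite{stallings:graphs} once for each subspace of $U$.

\begin{proof}
We give each vertex $v$ a {\em frame}. This is an injective linear map $\iota_v$ from a subspace of $U$ to $V$. Its image will be $N_v$. The {\em carrier} of a half-edge $(v,y)$, present or missing, is the subspace $\iota_v^{-1}(V_y)$ of $U$. An edge joining $v$ to $v\cdot y$ is {\em consistent} if its two half-edges have the same carrier $W$, and if
\begin{equation}
\label{eqn:consistent}
\iota_{v\cdot y}(u) = y^{-1}\iota_v(u)\quad\text{for all }u\in W.
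\end{equation}
A framed graph with consistent edges and no missing half-edges is a marked graph.

List the subspaces of $U$ as $W_1=U,W_2,\dots,W_t=0$, in order of non-increasing dimension. We construct framed graphs $Z_0\subseteq Z_1\subseteq\dots\subseteq Z_t$ with consistent edges, such that no half-edge of $Z_i$ whose carrier is one of $W_1,\dots,W_i$ is missing. The graph $Z_0$ is a single edge $e_o$ with label $x$ and distinct endpoints. The frame of its source is the inclusion of $U$, and the frame of its target is $u\mapsto x^{-1}u$.

Suppose that $Z_{i-1}$ has been constructed, and set $W=W_i$. We enlarge it in two steps. The frame of every new vertex will have domain $W$. So the carriers of its half-edges are contained in $W$, and none of them occurs earlier in the list.

{\em The collar.} For each missing half-edge $(v,y)$ with carrier $W$, attach a new vertex $v\cdot y$ with frame $y^{-1}\circ\iota_v|_W$. Perform this operation $R$ times in succession. This attaches trees to $Z_{i-1}$ along consistent edges. Afterwards, a missing half-edge with carrier $W$ can occur only at distance $R$ from $Z_{i-1}$.

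{\em The completion.} For each injective linear map $j:W\to V$, let $A_j$ be the set of vertices whose frame extends $j$. These sets are disjoint. Add isolated vertices so that they all have the same size. Suppose that $y\in X$ and that $j(W)\subseteq V_y$. By consistency, the $y$-edges that start in $A_j$ are exactly those that end in $A_{y^{-1}j}$. They define a partial bijection from $A_j$ to $A_{y^{-1}j}$. Add $y$-edges to extend it to a bijection. Each new edge joins two missing half-edges whose carriers contain $W$. Larger subspaces occur earlier in the list, so both carriers equal $W$, and the new edge is consistent. Do this for all such $y$ and $j$, and call the result $Z_i$. No half-edge with carrier $W$ is now missing.

Set $Z=Z_t$. It is a marked graph, and $e_o$ has type $U$. We say that the edges of $Z_i$ that are not in $Z_{i-1}$ have {\em stage} $i$, and that $e_o$ has stage $0$. For $i\ge 1$, edges of stage $i$ have carrier $W_i$.

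Let $\gamma$ be either a live cycle, or an arc of a live cycle that begins and ends with consecutive crossings of $e_o$. Let $i$ be the largest stage of an edge of $\gamma$. Then $i\ge 1$, as $\gamma$ does not backtrack. We claim that $\gamma$ crosses $R$ edges of stage $i$ in succession. If $\gamma$ is a cycle all of whose edges have stage $i$, we simply go around it often enough. Otherwise, a maximal run of edges of stage $i$ begins and ends in $Z_{i-1}$. Since it does not backtrack, it must travel to distance $R$ through the collar before it can return. This proves the claim.

Suppose that $W_i\neq 0$, and choose a non-zero $u\in W_i$. Lift the run to a segment of an axis $\ell$ in $T$. For a vertex $g$ of this segment, denote its image in $Z$ by $\bar g$. By (\ref{eqn:consistent}), the non-zero element
$$
m = g\,\iota_{\bar g}(u)\in gV
$$
does not depend on $g$. Corollary~\ref{cor:persist} gives $m=\ell$. But then $g^{-1}\ell\in N_{\bar g}$, so the corner $(\bar g,g^{-1}\ell)$ of $\gamma$ is not live. This contradiction shows that $W_i=0$. All edges in the run therefore have type $0$. Since $R\ge|w|$ and $x_o$ occurs in $w$, one of them is blank.
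\end{proof}

\begin{corollary}
\label{cor:erase}
Suppose that $e_1,\dots,e_k$ are distinct edges of a marked graph $Y$, and that each live cycle crosses at least one of them. For each $i$, take a new copy of $Z(x,U)$, where $x$ and $U$ are the label and type of $e_i$, and splice its edge $e_o$ with $e_i$. Then each live cycle of the resulting marked graph crosses a blank edge in one of these $k$ copies. In particular, this marked graph is accessible.
\end{corollary}

\begin{proof}
Each spliced edge joins $Y$ to one of the copies. So a live cycle that stayed in $Y$ would be a live cycle of $Y$ that avoids all of the $e_i$, and there is none. A live cycle that meets one of the copies either stays in it, or contains the part of one of its live cycles that lies between consecutive crossings of $e_o$. In both cases Proposition~\ref{prop:erase} applies.
\end{proof}

\section{Merging cycles}
\label{sec:merge}

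Set $L=|\cL_{x_o}|$. By Corollary~\ref{cor:nonzero}, $L\ge 2$, and all $L$ strands of a blank edge are live. When $L=2$, merging cycles by splicing resembles the problem of embedding a graph in a surface with as few faces as possible \cite{xuong}. The difficulty in general is that a splice affects $L$ pairs of strands at once.

\begin{proposition}
\label{prop:merge}
Suppose that $e_1,\dots,e_k$ are distinct blank edges of a marked graph $\D$, where $k\ge 1$, and that each live cycle crosses at least one of them. Let $q$ be a positive multiple of $2L$, and let $t_o$ be an integer with $t_o\equiv c(\D)+1\bmod 2$. Then there are a positive integer $t\equiv t_o\bmod q$ and an accessible marked graph $\D^+$ such that
$$
c(\D^+)=1,\qquad \deg\D^+=\deg\D+t,\qquad \chi(\D^+)=\chi(\D)-(r-1)t.
$$
The integer $t$ depends on $\D$ only through the way in which the $kL$ strands of $e_1,\dots,e_k$ are partitioned among the live cycles.
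\end{proposition}

The proof occupies the rest of this section. All coverings of the rose in it carry the zero marking.

\subsection{A covering whose cycles are embedded}

\begin{lemma}
\label{lem:embedded}
There is a finite regular covering $B_o$ of the rose in which every $w$-cycle traces an embedded circle exactly once. Distinct $w$-cycles trace distinct circles, and the deck group permutes them transitively.
\end{lemma}

\begin{proof}
The circle that spells $w$ is a graph. Complete it to a finite covering of the rose, and let $B_o$ be a finite regular covering that factors through this one. A component of the preimage of the circle is an embedded circle that is traced once by a $w$-cycle. The deck group is transitive on the corners $(v,\ell_o)$, and hence on the $w$-cycles. Finally, a $w$-cycle is determined by its circle, because an axis is determined by its underlying line in $T$.
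\end{proof}

Let $B$ be the disjoint union of $q$ copies of $B_o$, and let $\gamma_1,\dots,\gamma_s$ be its $w$-cycles. Note that $s$ is even. Let $E$ be the set of edges of $B$ with label $x_o$. Each $e\in E$ is crossed by $L$ distinct cycles. Denote the set of their indices by $I(e)$. Each $\gamma_i$ crosses the same number $\mu$ of edges of $E$, and it crosses some edge of $E$ in any given position.

Denote the characteristic vector of $I\subseteq\{1,\dots,s\}$ by $\one_I\in\Z^s$. We call the vectors $\one_{I(e)}$ {\em full} and the vectors $\one_{I(e)-\{i\}}$, $i\in I(e)$, {\em short}. We regard them as a family indexed by the edges $e$ and the pairs $(e,i)$. They satisfy
\begin{equation}
\label{eqn:trade}
\sum_{i\in I(e)}\one_{I(e)-\{i\}} = (L-1)\one_{I(e)}.
\end{equation}

\begin{lemma}
\label{lem:semigroup}
Suppose that $\tau\ge 2q$ is an integer. If $(n_1,\dots,n_s)\in\Z^s$ and $|n_i-L\mu\tau|\le\tau/(2s)$ for all $i$, then $(n_1,\dots,n_s)$ is an integral combination of the full and short vectors in which every coefficient is at least $q$.
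\end{lemma}

\begin{proof}
By (\ref{eqn:trade}), the combination in which every coefficient is $\tau$ has all of its coordinates equal to $L\mu\tau$. Each standard basis vector is the difference of a full vector and a short one. So we can reach $(n_1,\dots,n_s)$ by changing each coefficient by at most $\sum_i|n_i-L\mu\tau|\le\tau/2$.
\end{proof}

\subsection{A covering whose cycles meet in all combinations}

We next prescribe the number of lifts of each $\gamma_i$ by means of an abelian covering. This is similar in spirit to Wise's proof that free groups are omnipotent \cite{wise}.

\begin{lemma}
\label{lem:mixing}
Suppose that $p_0,p_1,\dots,p_s$ are distinct primes, all greater than $s$. There is a finite covering $G\to B$ with the following properties.
\begin{enumerate}
\item For $1\le i\le s$, exactly $p_i$ of the $w$-cycles of $G$ lie over $\gamma_i$.
\item Suppose that $e\in E$ and that a cycle over $\gamma_i$ has been chosen for each $i\in I(e)$. Then at least $p_0$ lifts of $e$ are crossed by all of the chosen cycles.
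\end{enumerate}
\end{lemma}

\begin{proof}
If $j\neq i$, the circle $\gamma_j$ has an edge that is not in $\gamma_i$. So the homology classes of the $\gamma_j$ are pairwise linearly independent modulo every prime. A vector space over $\F_p$ is not a union of fewer than $p$ proper subspaces. Consequently, for $1\le i\le s$, there is a class $\theta_i\in H^1(B;\Z/p_i)$ that vanishes on $\gamma_i$ and on no other $\gamma_j$. There is also a class $\theta_0\in H^1(B;\Z/p_0)$ that vanishes on no $\gamma_j$.

Let $G_i\to B$ be the $\Z/p_i$-covering defined by $\theta_i$, and let $G$ be the fibered product of $G_0,\dots,G_s$ over $B$. The cycle $\gamma_i$ has $p_i$ lifts to $G_i$, each of degree one over it. Its monodromy generates $\prod_{j\neq i}\Z/p_j$, so exactly one cycle of $G$ lies over each of these. This proves (1).

A lift of $e$ to $G$ is a tuple of lifts of $e$ to $G_0,\dots,G_s$. For $i\in I(e)$, requiring that it be crossed by a given cycle over $\gamma_i$ determines its $i$th coordinate and places no condition on the others. This proves (2).
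\end{proof}

\subsection{Proof of Proposition~\ref{prop:merge}}

Set $c=c(\D)$ and $b=(k+2s)L$. We begin by choosing the primes. By the Chinese remainder theorem, every even integer is congruent mod $L$ to a sum of two units. The integer $1-c-t_o-(s-2)$ is even. So there are $s$ units mod $L$ whose sum is $1-c-t_o$. By the prime number theorem for arithmetic progressions, if $\tau\ge 2q$ is large enough, there are distinct primes $p_1,\dots,p_s$ with
\begin{equation}
\label{eqn:primes}
L\mu\tau+b\le p_i\le L\mu\tau+\frac{\tau}{2s}
\quad\text{and}\quad
p_1+\dots+p_s\equiv 1-c-t_o \bmod L.
\end{equation}
Choose a prime $p_0>2(k+s+p_1+\dots+p_s)$, and let $G$ be the covering given by Lemma~\ref{lem:mixing}. We refer to its $w$-cycles as {\em $G$-cycles}, and we say that those over $\gamma_i$ have {\em colour} $i$.

We modify $\D\sqcup G$ by moves of two kinds.
\begin{itemize}
\item A {\em plain move} splices two blank edges for which the multigraph in Lemma~\ref{lem:splice} is a forest. It lowers the number of live cycles by $L$.
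\item A {\em rose move} takes a blank edge whose strands lie in $L$ distinct cycles and splices it with the blank edge of a new copy of the rose. Here the multigraph is a star. So the $L$ cycles merge into one, and the number of live cycles drops by $L-1$.
\end{itemize}
No move splits a cycle. So, at every moment, the corners of each $G$-cycle lie in a single current cycle. We will splice fewer than $p_0$ edges of $G$ in all. Lemma~\ref{lem:mixing}(2) therefore always supplies an edge of $G$ that has not yet been spliced and that is crossed by prescribed $G$-cycles. Call a $G$-cycle {\em fresh} if it has not yet taken part in a move.

{\em Step 1.} Splice each of $e_1,\dots,e_k$ with a blank edge of $G$ that is crossed by $L$ fresh $G$-cycles. These are plain moves, because each edge of the multigraph ends in a leaf. After them, every live cycle contains a $G$-cycle.

{\em Step 2.} Fix a fresh $G$-cycle $O$ and a position $\lambda$. For each colour $i$, choose two blank edges of $G$. The first is crossed by $O$ in position $\lambda$. The second is crossed in position $\lambda$ by a fresh $G$-cycle $O_i$ of colour $i$. Their other $2L-2$ strands are to lie in further distinct fresh $G$-cycles. Splicing these two edges is a plain move. After these $s$ moves, one live cycle $\Omega$ contains $O_1,\dots,O_s$.

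At most $b$ of the $G$-cycles take part in Steps 1 and 2. So there are enough fresh ones.

{\em Step 3.} In each live cycle other than $\Omega$, choose one $G$-cycle as its {\em representative}. Let $n_i$ be the number of representatives of colour $i$. Then $p_i-b\le n_i\le p_i$. By (\ref{eqn:primes}) and Lemma~\ref{lem:semigroup}, the representatives can be partitioned into blocks of two sorts. A {\em full block} has one member of each colour in $I(e)$, for some $e\in E$. A {\em short block} has one member of each colour in $I(e)-\{i\}$, for some $e\in E$ and $i\in I(e)$.

We absorb the blocks into $\Omega$ one at a time. For a full block, splice a lift of $e$ that is crossed by the members of the block with a lift of $e$ that is crossed by the $O_j$, $j\in I(e)$. The multigraph is a star with centre $\Omega$, so this is a plain move. For a short block, perform a rose move at a lift of $e$ that is crossed by $O_i$ and by the members of the block. When all blocks have been absorbed, only one live cycle remains. Let $\D^+$ be the resulting marked graph. It has blank edges, so it is accessible.

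Let $\rho$ be the number of short blocks. Since $\D^+$ is obtained by splicing $\D$, $G$ and $\rho$ roses, its degree and Euler characteristic are as stated, with $t=\deg G+\rho$. Counting live cycles gives
$$
1\equiv c+p_1+\dots+p_s-(L-1)\rho\mod L.
$$
By (\ref{eqn:primes}), this means that $\rho\equiv t_o\bmod L$.

It remains to adjust $\rho$ mod $q$. By (\ref{eqn:trade}), $L-1$ full blocks that belong to the same edge $e$ can be rearranged into $L$ short blocks. This increases $\rho$ by $L$. Lemma~\ref{lem:semigroup} provides at least $q$ full blocks for each $e$, so we can do this $q/L$ times. We may therefore choose the partition so that $\rho\equiv t_o\bmod q$. As $\deg G$ is a multiple of $\deg B=q\deg B_o$, we then have $t\equiv t_o\bmod q$.

The only information about $\D$ used in these choices is the partition of the strands of $e_1,\dots,e_k$ among its live cycles. This completes the proof. \qed

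\subsection{Adjusting the degree}

\begin{corollary}
\label{cor:adjust}
There is an integer $t_\ast$, which depends only on $w$, with the following property. Suppose that $\D$ is an accessible marked graph with one live cycle, and that $t\ge t_\ast$ is even. Then there is an accessible marked graph with one live cycle, degree $\deg\D+t$ and Euler characteristic $\chi(\D)-(r-1)t$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:merge} with $k=1$. All $L$ strands lie in the same cycle, so the resulting values of $t$ do not depend on $\D$. Taking $q=2L$ and $t_o=0$ gives an even value $t_1>0$. Taking $q=2Lt_1$ and $t_o=2$ gives a value $t_2>0$ with $\gcd(t_1,t_2)=2$. Both operations can be repeated, and every sufficiently large even integer is a sum of copies of $t_1$ and $t_2$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{Parity}

Define the {\em parity} of a marked graph to be
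$$
\e(\G)=\deg\G+c(\G)\bmod 2.
$$
It is additive under disjoint union. In Proposition~\ref{prop:merge} we have
\begin{equation}
\label{eqn:parity}
\deg\D^+\equiv\e(\D)+1\mod 2.
\end{equation}

\begin{lemma}
\label{lem:odd}
If $\pi_n(w)$ is finite for some even $n$, then there is an accessible marked graph of odd parity.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:lower} and Proposition~\ref{prop:pair_to_graph}, there is a marked graph $Y$ with a single live cycle, of degree $n$. Its parity is odd. Choose an edge of that cycle, with label $x$ and type $U$, and splice it with the edge $e_o$ of $Z=Z(x,U)$. The result $Y'$ is accessible by Corollary~\ref{cor:erase}. By Lemma~\ref{lem:splice},
$$
\e(Y')\equiv 1+\e(Z)+\nu(U)\mod 2.
$$
Let $Z'$ be obtained from two copies of $Z$ by splicing their edges $e_o$. It is accessible by Proposition~\ref{prop:erase}, and $\e(Z')\equiv\nu(U)$. So the parities of the three accessible marked graphs $Y'$, $Z$ and $Z'$ have odd sum.
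\end{proof}

\subsection{The upper bound}

\begin{theorem}
\label{thm:upper}
Suppose that $(H,\cS)$ is an irreducible pair, and set $\sigma=(\rk H-1)/\deg\cS$. There is a constant $C$ such that
$$
\pi_n(w)-1\le\sigma n+C
$$
for all sufficiently large odd $n$. If $\pi_n(w)$ is finite for some even $n$, then the same bound holds for all sufficiently large even $n$.
\end{theorem}

\begin{proof}
In this proof, implied constants depend only on $w$ and $(H,\cS)$.

Mark $H\backslash T_H$ as in Proposition~\ref{prop:pair_to_graph}. Let $Y$ be its finite covering obtained by pulling back the covering $B_o$ of Lemma~\ref{lem:embedded}. Set $d=\deg Y$, so that $-\chi(Y)=\sigma d$. Each live cycle $\gamma$ of $Y$ maps to a positive multiple of an embedded circle in $B_o$. It is therefore non-zero in $H_1(Y;\Q)$. Choose $\theta\in H^1(Y;\Z)$ that vanishes on none of these cycles.

For $m\ge 1$, let $Y_m$ be the $\Z/m$-covering of $Y$ defined by $\theta$. Then $\gamma$ has $\gcd(m,\theta(\gamma))\le|\theta(\gamma)|$ lifts to $Y_m$. Consequently
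$$
\deg Y_m=md,\qquad -\chi(Y_m)=\sigma md,\qquad c(Y_m)=O(1).
$$

Apply Corollary~\ref{cor:erase} to a set of at most $c(Y_m)$ edges of $Y_m$ that meets every live cycle, and call the result $Y_m'$. There are only finitely many pairs $(x,U)$, and we fix one graph $Z(x,U)$ for each. So the degree and the Euler characteristic change by $O(1)$, and $Y_m'$ has a set of $O(1)$ blank edges that meets every live cycle.

To treat odd $n$, set $\D_m=Y_m'\sqcup Y_m'$. To treat even $n$, let $\D_m$ be the disjoint union of $Y_m'\sqcup Y_m'$ and a fixed accessible marked graph of odd parity, which exists by Lemma~\ref{lem:odd}. Apply Proposition~\ref{prop:merge} to $\D_m$ with $q=2L$ and $t_o\in\{0,1\}$. As $k=O(1)$, only finitely many partitions of strands occur, and so $t=O(1)$. We obtain an accessible marked graph $\D_m^+$ with one live cycle. Its degree $n_m$ satisfies
$$
n_m=2md+O(1)\quad\text{and}\quad-\chi(\D_m^+)=\sigma n_m+O(1).
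$$
By (\ref{eqn:parity}), $n_m$ has the parity under consideration.

Suppose that $n$ is large and has this parity. Choose the largest $m$ such that $n-n_m\ge t_\ast$. Then $n-n_m$ is even and bounded. Corollary~\ref{cor:adjust} gives a marked graph $\G$ with one live cycle, of degree $n$, and with $-\chi(\G)=\sigma n+O(1)$. The result now follows from Proposition~\ref{prop:graph_to_rank}.
\end{proof}

\subsection{Conclusion}
\label{sec:end}

We now allow $w$ to be any non-trivial element of $F$. Neither $\spi(w)$ nor $\pi_n(w)$ changes when $w$ is conjugated.

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
If $w$ is a proper power, then $\pi_1(w)=1$, and both sides are $0$. If $w$ is primitive, then both sides are infinite by Lemma~\ref{lem:lower}. In the remaining case, Section~\ref{sec:reduction} allows us to apply Theorem~\ref{thm:upper}. It shows that (\ref{eqn:short}) is at most $(\rk H-1)/\deg\cS$ for every irreducible pair $(H,\cS)$, and hence at most $\spi(w)$. The reverse inequality is Lemma~\ref{lem:lower}.
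\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
The lower bound is Lemma~\ref{lem:lower}. After the reduction in Section~\ref{sec:reduction}, Theorem~\ref{thm:wilton} provides an irreducible pair with $\sigma=\spi(w)$. Theorem~\ref{thm:upper} then gives the assertions about finiteness. It also gives the upper bound for all but finitely many of the $n$ for which $\pi_n(w)$ is finite. Increase $C$ to cover the rest.
\end{proof}

Finally, we show that the distinction between odd and even $n$ is needed.

\begin{example}
\label{ex:commutator}
Let $w=aba^{-1}b^{-1}$ be the boundary of a one-holed torus $\Sigma$. If $H\cap\langle w\rangle=\langle w^n\rangle$, then $w^n$ is a boundary circle of the covering of $\Sigma$ that corresponds to $H$. A boundary circle of a connected surface is primitive unless the surface is compact and has no other boundary component. In that case the covering has degree $n$, and its genus $g$ satisfies $1-2g=-n$. So $\pi_n(w)=\infty$ for all even $n$.
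\end{example}

\end{document}
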